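\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf A short proof of global attractor existence for multivalued semiflows with weak continuity properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give short, self-contained proofs of the theorems of Kalita and {\L}ukaszewicz on global attractors for multivalued semiflows that need not be strict. In the point dissipative case the pigeonhole principle takes the place of finite dimensional projections, which relaxes the flattening condition to $\omega$-limit compactness and makes the criterion necessary and sufficient. An example shows that in this case a closed graph cannot replace weak continuity.
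\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 37L30, 35B41, 47H04, 47H08

\section{Introduction}

The long time behavior of an evolution problem without uniqueness can be described by multivalued semiflows \cite{BV,MV98}, by generalized semiflows \cite{Ball}, or by trajectory attractors \cite{CV}. We work in the first setting. The states reachable from $x$ in time $t$ form a set $G(t,x)$, and only the inclusion $G(t+s,x)\subset G(t,G(s,x))$ is assumed. If it is always an equality, $G$ is called strict. Existence theorems for the global attractor combine a dissipativity, a compactness and a continuity hypothesis. Melnik and Valero \cite{MV98,MV08} showed that a closed graph is enough continuity when there is a bounded absorbing set. Under the weaker hypothesis of point dissipativity they required strictness or upper semicontinuity in norm.

Kalita and {\L}ukaszewicz \cite{KL}, building on the single valued theory of \cite{MWZ,ZYS}, proved the following two theorems in Banach spaces. The terms are defined in Section~\ref{sec:theory}.
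\begin{itemize}
\item[(I)] \cite[Theorem 2.1]{KL} A closed multivalued semiflow has a global attractor if and only if it is $\omega$-limit compact and has a bounded absorbing set.
\item[(II)] \cite[Theorem 2.4]{KL} A point dissipative multivalued semiflow with the flattening property has a bounded absorbing set and a global attractor, provided that it satisfies the norm-to-weak condition $(NW)$, or that it is demiclosed and the space is reflexive.
\end{itemize}
As noted in \cite{KL}, the existence part of (I) is already in \cite{MV08}. Theorem (II) is the one in which weak continuity is needed, and we know of no proof of it other than the original one. The present note proves both theorems in full.

The difficulty in (II) is the following. A long transition from $y_n$ has to be cut at a fixed time $T$, at some state $z_n\in G(T,y_n)$. Without strictness the $z_n$ need not have a norm convergent subsequence. They do have a subsequence with a weak limit $z$, but this alone gives no upper bound for $\|z_n-z\|$. In \cite{KL} the bound comes from a finite dimensional projection. The two components of $z_n$ are passed to the limit separately, in one way for each continuity hypothesis, within an argument by contradiction that builds an absorbing set. Then (I) is applied.

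Our observation is that $\omega$-limit compactness already puts infinitely many $z_n$ in one set of diameter less than $1$. Their weak limit is then within distance $1$ of each of them, and no better estimate is needed. Applied to a single point of an $\omega$-limit set, this produces the attractor directly. The projections, the case distinction and the construction of an absorbing set all disappear, and so does the flattening hypothesis.

Two ideas in this argument are borrowed. Comparing $z_n$ with its weak limit through the lower semicontinuity of the norm is due to \cite{KL}. Taking the $\omega$-limit set of a neighborhood of a point attracting set as the attractor belongs to the classical theory, see \cite{Hale,Lad,Ball}.

For (I) we claim brevity but no new idea. The proof in \cite{KL} uses weak sequential closures and the metrizability of weakly compact sets. Purely metric proofs are known, see \cite{MV98}, \cite[Section 2]{CZT} for the strict case, and \cite{CZK} for processes. We condense them into one compactness statement, which is property (K.5) of \cite{CZT,CZK}. It is proved below in three lines and then applied four times.

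Section~\ref{sec:theory} contains the definitions and the proofs. From outside we use only that totally bounded sets in a complete space are relatively compact, that the norm is weakly lower semicontinuous, and that bounded sequences in a reflexive space have weakly convergent subsequences. Section~\ref{sec:example} tests the continuity hypotheses of (II) on an example and is not needed for the proofs.

\section{Abstract theory of global attractors for nonstrict multivalued semiflows}\label{sec:theory}

Throughout, $H$ is a Banach space, $P(H)$ is the family of its nonempty subsets, and $\br^+=[0,\infty)$. Bounded sets are understood to be nonempty. For $M\in P(H)$ and $r>0$ we put $\cO_r(M)=\{x\in H:\dist(x,M)<r\}$.

\begin{definition}
A map $G:\br^+\times H\to P(H)$ is a \emph{multivalued semiflow} ($m$-semiflow) if $G(0,x)=\{x\}$ and
\begin{equation}\label{eq:semiflow}
G(t+s,x)\subset G(t,G(s,x))\qquad\text{for all } x\in H,\ t,s\ge 0,
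\end{equation}
where $G(t,M)=\bigcup_{x\in M}G(t,x)$. It is \emph{strict} if \eqref{eq:semiflow} is always an equality.
\end{definition}

For a bounded set $B$ we write
\[
\gamma_\tau(B)=\bigcup_{t\ge\tau}G(t,B),\qquad \omega(B)=\bigcap_{\tau\ge0}\overline{\gamma_\tau(B)}.
\]
A set $M$ \emph{attracts} $B$ if for each $\e>0$ there is $\tau$ with $\gamma_\tau(B)\subset\cO_\e(M)$. It \emph{absorbs} $B$ if $\gamma_\tau(B)\subset M$ for some $\tau$, and it is \emph{absorbing} if it absorbs all bounded sets. We call $G$ \emph{point dissipative} if some bounded set attracts every one-point set.

\subsection{The measure of noncompactness}

\begin{definition}
The \emph{Kuratowski measure} $\kappa(M)$ of $M\subset H$ is the infimum of those $\delta>0$ for which $M$ is a finite union of sets of diameter less than $\delta$. If there is no such $\delta$, then $\kappa(M)=\infty$.
\end{definition}

Clearly $\kappa$ is monotone, and it is unchanged by taking the closure or by adding finitely many points. The equality $\kappa(M)=0$ says that $M$ is totally bounded, that is, relatively compact. Moreover,
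\begin{equation}\label{eq:kappa}
\kappa(\cO_r(C))\le 4r\qquad\text{for compact } C,
\end{equation}
because finitely many balls of radius $r$ cover $C$, and the concentric balls of radius $2r$ cover $\cO_r(C)$.

\subsection{Compactness conditions}

\begin{definition}
An $m$-semiflow is \emph{$\omega$-limit compact} if $\kappa(\gamma_\tau(B))\to0$ as $\tau\to\infty$ for each bounded $B$. It satisfies the \emph{flattening condition} if for each bounded $B$ and $\e>0$ there are $\tau\ge0$ and a projector $P$ onto a finite dimensional subspace such that $P(\gamma_\tau(B))$ is bounded and $\|x-Px\|\le\e$ on $\gamma_\tau(B)$.
\end{definition}

Flattening implies $\omega$-limit compactness, by \eqref{eq:kappa} with $C=\overline{P(\gamma_\tau(B))}$ and $r=2\e$. Neither linearity nor continuity of $P$ matters here.

\subsection{Closedness and weak continuity conditions}

\begin{definition}
In each condition below, $t\ge0$, $y_n\to y$ in $H$ and $z_n\in G(t,y_n)$ are arbitrary. The $m$-semiflow $G$
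\begin{itemize}
\item is \emph{closed} if $z_n\to z$ implies $z\in G(t,y)$;
\item is \emph{demiclosed} if $z_n\to z$ weakly implies $z\in G(t,y)$;
\item satisfies $(NW)$ if a subsequence of $(z_n)$ converges weakly to a point of $G(t,y)$;
\item satisfies $(W)$ if such a subsequence exists whenever $(z_n)$ is bounded.
\end{itemize}
\end{definition}

Condition $(W)$ covers both alternatives in (II):
\begin{equation}\label{eq:W}
(NW)\ \text{ or }\ (H\text{ reflexive and }G\text{ demiclosed})\ \Longrightarrow\ (W)\ \Longrightarrow\ G\text{ closed}.
\end{equation}
The first implication holds because bounded sequences in a reflexive space have weakly convergent subsequences, and the second because weak limits are unique.

\subsection{Existence of the global attractor}

\begin{definition}
A \emph{global attractor} of $G$ is a compact set $A$ that attracts all bounded sets and satisfies $A\subset G(t,A)$ for all $t\ge0$.
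\end{definition}

\begin{lemma}\label{lem:omega}
Let $G$ be closed and $\omega$-limit compact, and let $B$ be bounded. Then $\omega(B)$ is nonempty and compact, it attracts $B$, and $\omega(B)\subset G(t,\omega(B))$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:star}
\text{every sequence } x_n\in\overline{\gamma_n(B)}\text{ has a subsequence converging to a point of }\omega(B).
\end{equation}
Indeed, for each $\tau$ all but finitely many $x_n$ lie in $\overline{\gamma_\tau(B)}$. Hence $\kappa(\{x_n\})\le\kappa(\gamma_\tau(B))\to0$, so a subsequence converges, and its limit lies in every $\overline{\gamma_\tau(B)}$.

Taking any $x_n\in\gamma_n(B)$ in \eqref{eq:star} shows that $\omega(B)$ is nonempty. Taking $x_n\in\omega(B)$ shows that it is compact. It attracts $B$ because \eqref{eq:star} excludes a sequence $x_n\in\gamma_n(B)\setminus\cO_\e(\omega(B))$. Finally, each $x\in\omega(B)$ is a limit of points $x_n\in\gamma_{n+t}(B)$, and by \eqref{eq:semiflow} we have $x_n\in G(t,p_n)$ with $p_n\in\gamma_n(B)$. By \eqref{eq:star} a subsequence of $(p_n)$ converges to some $p\in\omega(B)$, and closedness gives $x\in G(t,p)$.
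\end{proof}

The first theorem is (I).

\begin{theorem}\label{thm:absorbing}
A closed $m$-semiflow has a global attractor if and only if it is $\omega$-limit compact and has a bounded absorbing set.
\end{theorem}

\begin{proof}
If a compact set $A$ attracts all bounded sets, then $\cO_1(A)$ is absorbing, and \eqref{eq:kappa} gives $\omega$-limit compactness.

Conversely, let $B_0$ be bounded and absorbing. For bounded $B$ choose $\tau$ with $G(\tau,B)\subset B_0$. By \eqref{eq:semiflow}, $\gamma_{s+\tau}(B)\subset\gamma_s(B_0)$ for all $s\ge0$, so any set that attracts $B_0$ attracts $B$. By Lemma~\ref{lem:omega}, $\omega(B_0)$ is a global attractor.
\end{proof}

The second theorem is a stronger form of (II).

\begin{theorem}\label{thm:point}
An $m$-semiflow satisfying $(W)$ has a global attractor if and only if it is $\omega$-limit compact and point dissipative.
\end{theorem}

\begin{proof}
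By \eqref{eq:W} the semiflow is closed, so necessity follows from Theorem~\ref{thm:absorbing}. For sufficiency, let the bounded set $B_0$ attract all points, and put $B_1=\cO_2(B_0)$. We show that for each bounded $B$ the set $K=\omega(B)$ lies in $\omega(B_1)$. Lemma~\ref{lem:omega} then shows that $\omega(B_1)$ is a global attractor.

Fix $x\in K$. By Lemma~\ref{lem:omega} there are $y_n\in K$ with $x\in G(n,y_n)$, and $y_n\to y$ along a subsequence. Choose $T$ so large that
\[
G(T,y)\subset\cO_1(B_0)\qquad\text{and}\qquad\kappa(G(T,K))<1 .
\]
For $n>T$, \eqref{eq:semiflow} gives $z_n\in G(T,y_n)$ with $x\in G(n-T,z_n)$. The $z_n$ lie in $G(T,K)$, which is a finite union of sets of diameter less than $1$, so a subsequence stays in one of these sets. By $(W)$ a further subsequence converges weakly to some $z\in G(T,y)$. For $n$ and $m$ in this last subsequence,
\[
\|z_n-z\|\le\liminf_{m\to\infty}\|z_n-z_m\|\le1 ,
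\]
and therefore $z_n\in B_1$. Thus $x\in G(n-T,B_1)$ for infinitely many $n$, and so $x\in\omega(B_1)$.
\end{proof}

\begin{corollary}\label{cor:KL}
Let $G$ be a point dissipative $m$-semiflow satisfying the flattening condition. Suppose that $G$ satisfies $(NW)$, or that $H$ is reflexive and $G$ is demiclosed. Then $G$ has a global attractor and a bounded absorbing set.
\end{corollary}

\begin{proof}
The semiflow is $\omega$-limit compact and satisfies $(W)$. Theorem~\ref{thm:point} gives an attractor $A$, and $\cO_1(A)$ is absorbing.
\end{proof}

\begin{remark}
The same proofs give the other two theorems of \cite[Section 2]{KL}, both of which go back to \cite{MV98,MV08}.

(a) A closed $m$-semiflow with a compact set attracting all bounded sets has a global attractor, since the first paragraph of the proof of Theorem~\ref{thm:absorbing} uses nothing more about $A$. Since $A\subset G(t,A)$, the attractor lies in every closed set that attracts it, so it is the smallest closed set attracting all bounded sets.

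(b) In Theorem~\ref{thm:point}, condition $(W)$ may be replaced by ``closed and strict''. In that case $G(T,K)\subset G(T,G(s,K))=G(T+s,K)$ for all $s\ge0$, so $G(T,K)$ lies in the compact set $\omega(K)$. A subsequence of $(z_n)$ then converges in norm, and its limit is in $G(T,y)$ by closedness. Apart from closedness, this is all that $(W)$ was used for.
\end{remark}

\begin{remark}
Lemma~\ref{lem:omega} and Theorem~\ref{thm:absorbing} hold, with the same proofs, in any complete metric space. The applications to parabolic inclusions in \cite[Section 3]{KL} use the abstract theory only through statements proved above. Their a priori estimates are not reconsidered here.
\end{remark}

\section{An example}\label{sec:example}

It is natural to ask whether Theorems~\ref{thm:absorbing} and~\ref{thm:point} are both cases of one statement about closed, point dissipative semiflows. The following example shows that they are not. It also shows that reflexivity cannot be removed from Corollary~\ref{cor:KL}.

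Let $p\in\{1,2\}$ and $H=\br\times\br\times\ell^p$, and let $e_1,e_2,\dots$ be the unit vectors of $\ell^p$. For $t>0$ and $\phi\in\br$ put
\[
V(t,\phi)=\begin{cases}
\{v\in\ell^p:\|v\|\le 2^{-t}\} & \text{if }\phi=2^{-t},\\
\{2^{-t}e_k: k\ge1/\phi\} & \text{if }0<\phi<2^{-t},\\
\emptyset & \text{otherwise.}
\end{cases}
\]
For $x=(a,\phi,u)\in H$ define $G(0,x)=\{x\}$ and
\[
G(t,x)=\{0\}\cup\bigl(\{a\}\times[0,1]\times V(t,\phi)\bigr),\qquad t>0 .
\]

\begin{theorem}
The map $G$ is a closed, point dissipative $m$-semiflow satisfying the flattening condition, and for $p=1$ it is demiclosed. It has neither a bounded absorbing set nor a global attractor.
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The semiflow property.} Let $s,t>0$. Clearly $0\in G(t,G(s,x))$. If $w=(a,\psi,v)$ is any other point of $G(t+s,x)$, then $\|v\|<2^{-t}$ and $0<\phi<2^{-s}$. Take $k\ge1/\phi$ and $z=(a,2^{-t},2^{-s}e_k)$. Then $z\in G(s,x)$ and $w\in G(t,z)$.

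\textbf{Step 2.} \emph{Closedness.} It suffices to examine the graph of $V(t,\cdot)$ for fixed $t>0$. This graph is the union of the set $\{2^{-t}\}\times\{\|v\|\le2^{-t}\}$ and the segments $[1/k,2^{-t}]\times\{2^{-t}e_k\}$, $k\ge2^t$. All these sets are closed and convex, hence weakly closed. The segments are at mutual distance at least $2^{-t}$, so the union is closed. In $\ell^1$ the sequence $(e_k)$ has no weak cluster point, since such a point would have all coordinates equal to $0$ and their sum equal to $1$. So for $p=1$ the segments form a locally finite family in the weak topology, and the union is weakly closed.

\textbf{Step 3.} \emph{Flattening and point dissipativity.} Let $P(a,\phi,u)=(a,\phi,0)$. For bounded $B$ and $\tau>0$ the set $P(\gamma_\tau(B))$ is bounded, and $\|w-Pw\|\le2^{-\tau}$ on $\gamma_\tau(B)$. For fixed $x$ we have $V(t,\phi)=\emptyset$, and hence $G(t,x)=\{0\}$, for all large $t$.

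\textbf{Step 4.} \emph{No bounded set is absorbing.} We have $(a,0,0)\in G(t,(a,2^{-t},0))$ for all $t>0$. A set that absorbs the segment $\{a\}\times[0,1]\times\{0\}$ must therefore contain $(a,0,0)$, and $a\in\br$ is arbitrary. By Theorem~\ref{thm:absorbing} there is no global attractor.
\end{proof}

\end{document}
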